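\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ze}{Z}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ca}{\textup{(a$'$)}}
\newcommand{\cb}{\textup{(b)}}
\newcommand{\cc}{\textup{(c)}}
\newcommand{\rref}[1]{\textup{(\ref{#1})}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
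\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\begin{document}

\begin{abstract}
Haution's geometric concentration theorem expresses the fixed locus of a linearly reductive group acting on an affine scheme as the zero scheme of an equivariant map to a representation without invariants. We determine all the flat affine group schemes of finite type for which this holds over a field or a Dedekind ring: they are those with projective coordinate ring whose fibres have no nontrivial unipotent quotient. Over an arbitrary noetherian ring, these two conditions and the resolution property are necessary. We prove that they are sufficient for all reductive group schemes, all finite flat group schemes, and more generally all groups with a reductive subgroup of finite index.

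For a general group over an integral base, the theorem holds after a projective birational modification of the base. On the other hand, over every connected reducible affine noetherian $\Qq$-scheme we construct a smooth group which satisfies the three conditions and for which the theorem fails.
\end{abstract}

\title{Geometric concentration without linear reductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Concentration theorems compare the equivariant cohomology of a scheme with that of its fixed locus, once suitable Euler classes have been inverted. Haution \cite{Haution} showed that many of them follow from a single statement about the equations of the fixed locus. This paper addresses the question of which groups satisfy that statement.

Let $S=\Spec R$ be an affine noetherian scheme, and $G$ a flat affine group scheme of finite type over $S$. Write $\Vc_G$ for the collection of $G$-equivariant vector bundles $V\to S$ whose fixed locus $V^G$ is the zero-section. We say that $G$ has the \emph{concentration property} if, for every affine noetherian $S$-scheme $X$ with a $G$-action, the fixed locus $X^G$ is the zero scheme of an equivariant morphism $X\to V$ with $V\in\Vc_G$. By \cite[Theorem~1]{Haution}, this is the case under the following hypotheses:
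\begin{enumerate}[(a)]
\item linear reductivity of $G$,
\item the resolution property for $G$,
\item projectivity of the $R$-module $R[G]$.
\end{enumerate}
It is pointed out in \cite[(2.6)]{Haution} that nontrivial unipotent groups have to be excluded. This leaves out most groups: for instance, a reductive group scheme satisfies (a) only if its fibres of positive characteristic are tori. Cohomological concentration theorems for more general groups, under hypotheses on the stabilizers, have been obtained by Aranha--Khan--Latyntsev--Park--Ravi \cite{AKLPR} and Khan--Ravi \cite{KR}. We know of no earlier extension of the geometric statement.

We will replace (a) with a much weaker condition:
\begin{enumerate}
\item[\ca] for every point $s\in S$, we have $\Hom(G_s,\Ga)=0$.
\end{enumerate}
Equivalently, no fibre of $G$ has a nontrivial unipotent quotient.

\begin{thm}[See \rref{cor:Dedekind} and \rref{th:necessary}]
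\label{th:int_1}
If $G$ has the concentration property, then it satisfies \ca, \cb\ and \cc. When $R$ is a field or a Dedekind domain, $G$ has the concentration property if and only if it satisfies \ca\ and \cc.
\end{thm}

Over a field the criterion is thus simply $\Hom(G,\Ga)=0$. When it fails, there is still a smallest zero scheme, namely the fixed locus of the kernel of the largest unipotent quotient of $G$ (see \rref{cor:field}).

The case of a field is short, and shows where the difficulty lies in general. If $X$ is an invariant closed subscheme of a representation $W$, then $X^G$ is the zero scheme of $X\to W/W^G$, and \ca\ ensures that $W/W^G$ has no invariants. Over a ring the dimension of the invariants jumps from one fibre to another, and this construction need not give an element of $\Vc_G$. For reductive groups we get around this by producing enough representations for which no jump occurs.

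\begin{thm}[See \rref{th:reductive}]
\label{th:int_2}
Let $R$ be any noetherian ring. Assume that $G$ contains a flat closed subgroup $H$, either reductive or linearly reductive, such that $G/H$ is finite locally free over $S$. Then $G$ has the concentration property if and only if it satisfies \ca\ and \cb.
\end{thm}

The case where $H=G$ is linearly reductive recovers \cite[Theorem~1]{Haution}. Two other cases are the following.

\begin{cor}[See \rref{cor:reductive}]
A reductive group scheme has the concentration property if and only if its radical is split by a finite \'etale cover of $S$. This always holds if the group is semisimple, or if $S$ is normal. A finite constant group has the concentration property if and only if the order of its abelianization is invertible in $R$.
\end{cor}

For an arbitrary group over an integral base, \ca\ is the exact condition up to a modification of the base.

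\begin{thm}[See \rref{th:modification}]
Assume that $S$ is integral and that $G$ satisfies \cc. Then \ca\ holds if and only if, for each $X$ as above, a vector bundle and a morphism with the required properties exist after a projective birational base change $S'\to S$ (depending on $X$).
\end{thm}

These results suggest that the concentration property might always be equivalent to the conjunction of \ca, \cb\ and \cc. This is false, even set-theoretically.

\begin{thm}[See \rref{th:counterexample}]
Let $S$ be an affine noetherian $\Qq$-scheme which is connected and has at least two irreducible components. There is a smooth affine $S$-group $G$ of relative dimension three satisfying \ca, \cb\ and \cc, together with a representation $X$ of rank four and a non-fixed point $x\in X$, such that every equivariant morphism from $X$ to an element of $\Vc_G$ vanishes at $x$.
\end{thm}

We do not know whether \ca, \cb\ and \cc\ suffice over every irreducible base, for example over a regular surface.

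Our positive results also apply to quasi-affine schemes $X$. As in \cite{Haution}, several of them are proved for the fixed locus of a normal subgroup $C\subset G$. When $C$ is linearly reductive, the only hypothesis needed on $G$ is \cb, see \rref{prop:lin_red}. We keep to affine base schemes, and do not discuss cohomology theories.

\section{Coinvariants and fixed loci}

Throughout, $R$ is a noetherian ring and $S=\Spec R$. All group schemes are flat, affine and of finite type over their base, and all subgroups are closed and flat. We fix a group scheme $G$ over $S$ and a normal subgroup $C\subset G$. The conditions \ca, \cb, \cc\ are those of the introduction.

\subsection*{Modules and lattices}

\begin{para}
A \emph{$G$-module} is an $R$-module $M$ with a coaction $\mu\colon M\to M\otimes R[G]$. We call it \emph{finite} if it is finitely generated over $R$, and a \emph{$G$-lattice} if it is moreover projective over $R$. Every $G$-module is the filtered union of its finite $G$-submodules \cite[\S1.5]{Serre}. The resolution property \cb\ means that every finite $G$-module is a quotient of a $G$-lattice.

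Each of the conditions \ca, \cb, \cc\ is preserved by base change to a noetherian $R$-algebra $R'$. For \cb, note that a finite $G_{R'}$-module is generated over $R'$ by a finite $G$-submodule.
\end{para}

The next construction is due to Serre \cite[\S2.2]{Serre}.

\begin{lemma}
\label{lemm:Serre}
Let $M$ be a finite $G$-module. There exist an integer $n$, a finite $G$-submodule $N\subset R[G]^n$, and a surjective morphism of $G$-modules $N\to M$ which factors, as an $R$-linear map, through $R^n$. In particular \cb\ holds when $R$ is a field or a Dedekind domain.
\end{lemma}
\begin{proof}
The map $\mu\colon M\to M\otimes R[G]$ is injective, and is equivariant when $G$ acts on the target through the second factor alone. Choose a surjection $q\colon R^n\to M$. The preimage of $\mu(M)$ under $q\otimes\id$ is a $G$-submodule of $R[G]^n$ mapping onto $\mu(M)\simeq M$. Some finite $G$-submodule $N$ of it does so as well. The resulting map $N\to M$ is $q\circ(\id\otimes\varepsilon)$, where $\varepsilon$ is the counit. Over a field or a Dedekind domain $N$ is projective, being torsion-free.
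\end{proof}

\begin{para}
\label{p:coinv}
Assume that $C$ satisfies \cc. For a $C$-module $M$, set $d=\mu-\id\otimes1\colon M\to M\otimes R[C]$, and
\[
I_CM=\sum_{\varphi\in\Hom_R(R[C],R)}(\id\otimes\varphi)(d(M)),\qquad M_C=M/I_CM.
\]
Since $R[C]$ is projective, $I_CM$ is the smallest $R$-submodule $N\subset M$ such that $d(M)\subset N\otimes R[C]$. Therefore, for every $R$-module $Q$ with the trivial action,
\begin{equation}
\label{eq:coinv}
\Hom_C(M,Q)=\Hom_R(M_C,Q).
\end{equation}
It follows that $M\mapsto M_C$ is right exact and commutes with any base change. By construction a morphism $u\colon M\to M'$ satisfies $u(I_CM)=I_C(u(M))$, and $I_C$ commutes with filtered unions.

If $M$ is a $G$-module, then $I_CM$ is a $G$-submodule. Indeed, let $B=R[G]$ and let $g\in G(B)$ be the universal point. The automorphism $g$ of $M\otimes B$ intertwines the action of $C_B$ with its twist by an automorphism of $C_B$. By \eqref{eq:coinv} it preserves $I_{C_B}(M\otimes B)=(I_CM)\otimes B$.
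\end{para}

\begin{lemma}
\label{lemm:idempotent}
Assume that $C$ satisfies \ca\ and \cc. Then $(I_CM)_C=0$ for every finite $C$-module $M$.
\end{lemma}
\begin{proof}
After replacing $M$ with $M/I_CI_CM$, we may assume that $C$ acts trivially on $N=I_CM$, and must prove that $N=0$. Otherwise there is a surjection $\varphi\colon N\to k(s)$ for some closed point $s\in S$. Let $m\in M$, and write $d(m)=\sum n_i\otimes c_i$ with $n_i\in N$. Denoting by $\Delta$ the coproduct, coassociativity gives
\[
\sum n_i\otimes\Delta(c_i)=\sum n_i\otimes(c_i\otimes1+1\otimes c_i),
\]
and by flatness this equality holds in $N\otimes R[C]\otimes R[C]$. So $\sum\varphi(n_i)c_i\in k(s)[C_s]$ is a homomorphism $C_s\to\Ga$, and vanishes by \ca. Thus $d(M)\subset(\ker\varphi)\otimes R[C]$, contradicting the minimality of $N$.
\end{proof}

\subsection*{The concentration property}

\begin{para}
When $X$ is an $S$-scheme with a $G$-action, $X^C$ denotes the subfunctor of those morphisms $T\to X$ which are $C$-equivariant for the trivial action on $T$. Let $\Vc_C$ be the collection of $G$-equivariant vector bundles $V\to S$ such that $V^C$ is the zero-section; we then write $V^C=0$. For an $S$-morphism $\sigma\colon X\to V$, we let $\Ze(\sigma)\subset X$ be the preimage of the zero-section.
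\end{para}

\begin{definition}
\label{def:conc}
The pair $(G,C)$ has the \emph{concentration property} if for every affine noetherian $S$-scheme $X$ with a $G$-action, there exist $V\in\Vc_C$ and a $G$-equivariant morphism $\sigma\colon X\to V$ such that $\Ze(\sigma)=X^C$. When $C=G$, we say that $G$ has the concentration property.
\end{definition}

This property is inherited by $(G_{R'},C_{R'})$ for any noetherian $R$-algebra $R'$, since an $R'$-scheme may be regarded as an $S$-scheme.

\begin{para}
\label{p:fixed}
Assume that $C$ satisfies \cc. Let $X$ be a quasi-affine noetherian $S$-scheme with a $G$-action. Then $A=H^0(X,\Oc_X)$ is a $G$-module by flat base change, and $X\to\Spec A$ is an equivariant monomorphism. So a point $\Spec B\to X$ lies in $X^C$ if and only if $A\to B$ is a morphism of $C$-modules. By \eqref{eq:coinv}, the functor $X^C$ is the closed subscheme whose ideal is generated by $I_CA$ (compare \cite[(2.1)]{Haution}). As $X$ is noetherian, this ideal is already generated by $I_CM$ for some finite $G$-submodule $M\subset A$.

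The $G$-equivariant vector bundles over $S$ are the schemes $\Vv(E)=\Spec\Sym E$, for $E$ a $G$-lattice. By \eqref{eq:coinv} we have $\Vv(E)^C=\Vv(E_C)$. Hence $\Vv(E)\in\Vc_C$ if and only if $E_C=0$, which by Nakayama's lemma means that no fibre of $\Vv(E)$ has a nonzero $C$-invariant vector. An equivariant morphism $\sigma\colon X\to\Vv(E)$ amounts to a morphism of $G$-modules $E\to A$, whose image generates the ideal of $\Ze(\sigma)$.
\end{para}

\begin{proposition}
\label{prop:linear}
Assume that $C$ satisfies \cc. The following are equivalent:
\begin{enumerate}[(i)]
\item The pair $(G,C)$ has the concentration property.
\item For every finite $G$-module $M$, the $G$-module $I_CM$ is a quotient of a $G$-lattice $E$ such that $E_C=0$.
\item The condition of \rref{def:conc} holds for all quasi-affine noetherian $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
The implication (ii) $\Rightarrow$ (iii) follows from \rref{p:fixed}, and (iii) $\Rightarrow$ (i) is clear. Assume (i), and apply it to the spectrum of $A=R\oplus M$, where $M$ is an ideal of square zero. We obtain a $G$-lattice $E$ with $E_C=0$, and a morphism $u\colon E\to A$ whose image generates the ideal $I_CA=I_CM$. The submodule $u(E)$ is contained in $M$, hence is itself an ideal. Thus $u(E)=I_CM$.
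\end{proof}

\subsection*{Unipotent quotients}

\begin{para}
\label{p:dagger}
Assume that $R=k$ is a field. Recall that a group scheme over $k$ is unipotent if each of its nonzero modules has a nonzero invariant vector. This class is stable under subgroups, extensions and field extensions \cite[IV, \S2]{DG}. So there is a smallest normal subgroup $C^\dagger\subset C$ with unipotent quotient. For any $C$-module $W$, we have $W^C=0$ if and only if $W^{C^\dagger}=0$.
\end{para}

\begin{lemma}
\label{lemm:dagger}
In the situation of \rref{p:dagger}, the subgroup $C^\dagger$ is normal in $G$ and satisfies \ca. Moreover $C$ satisfies \ca\ if and only if $C^\dagger=C$.
\end{lemma}
\begin{proof}
Define submodules $U_n\subset k[C]$ by $U_0=0$ and $U_{n+1}/U_n=(k[C]/U_n)^C$, and let $U$ be their union. A finite submodule of $k[C]$ lies in $U$ if and only if its composition factors are trivial, that is, if and only if $C^\dagger$ acts trivially on it. Hence $U=k[C/C^\dagger]$. Since $U_1=k$ and $U_2/U_1\simeq\Hom(C,\Ga)$, the last statement follows.

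The formation of $U_n$ commutes with base change to any $k$-algebra $B$, so $U\otimes B$ is stable under all automorphisms of the group scheme $C_B$. The same is then true of $(C^\dagger)_B$, which proves that $C^\dagger$ is normal in $G$. Applying this to $C^\dagger\subset C$, we see that $(C^\dagger)^\dagger$ is normal in $C$. The quotient is an extension of unipotent groups, so that $(C^\dagger)^\dagger=C^\dagger$.
\end{proof}

\begin{lemma}
\label{lemm:a_necessary}
Let $s\in S$, and consider the affine scheme $X=G_s/(C_s)^\dagger$. Assume that for some field extension $K/k(s)$ there are a representation $V$ of $G_K$ with $V^C=0$, and an equivariant morphism $\sigma\colon X_K\to V$ with $\Ze(\sigma)=(X_K)^C$. Then $\Hom(C_s,\Ga)=0$.
\end{lemma}
\begin{proof}
The group $(C_s)^\dagger$ acts trivially on $X$, being normal in $G_s$. It has no nonzero invariant in $V$, because $(C_s/(C_s)^\dagger)_K$ is unipotent. Hence $\sigma=0$. So $C_s$ acts trivially on $X$, which means that $C_s=(C_s)^\dagger$.
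\end{proof}

\section{Concentration over an integral base}

\begin{theorem}
\label{th:modification}
Assume that $S$ is integral and that $C$ satisfies \cc. The following are equivalent:
\begin{enumerate}[(i)]
\item The group $C$ satisfies \ca.
\item For every quasi-affine noetherian $S$-scheme $X$ with a $G$-action, there exist a projective birational morphism $f\colon S'\to S$ with $S'$ integral, a $G$-equivariant vector bundle $V\to S'$ with $V^C=0$, and a $G$-equivariant $S'$-morphism $\sigma\colon X\times_SS'\to V$ such that $\Ze(\sigma)=X^C\times_SS'$.
\end{enumerate}
When $R$ is a field or a Dedekind domain, one may take $S'=S$ in \textup{(ii)}.
\end{theorem}
\begin{proof}
The implication (ii) $\Rightarrow$ (i) follows from \rref{lemm:a_necessary}, as $f$ is surjective.

Assume (i). By \rref{p:fixed} there is a finite $G$-submodule $M'\subset H^0(X,\Oc_X)$ such that $M=I_CM'$ generates the ideal of $X^C$. By \rref{lemm:idempotent} we have $I_CM=M$. Let $N'\to M$ be a surjection as in \rref{lemm:Serre}, and set $N=I_CN'$. The restriction $u\colon N\to M$ is still surjective, and factors $R$-linearly through $R^n$. Using \rref{lemm:idempotent} again, we have $N_C=0$. If $R$ is a field or a Dedekind domain, then $N\subset R[G]^n$ is a lattice, and $V=\Vv(N)$ has the required properties.

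In general, let $r$ be the generic rank of $N$. The Grassmannian of locally free quotients of rank $r$ of $N$ is projective over $S$, and is isomorphic to $S$ over a dense open subscheme. Let $S'$ be the closure of that open subscheme in the Grassmannian, with the reduced structure. The universal quotient $f^*N\to\Ec$ is generically an isomorphism, so its kernel $\mathcal K$ is a torsion sheaf. Since $\Ec\otimes R[G]$ is torsion-free, the coaction maps $\mathcal K$ into $\mathcal K\otimes R[G]$. Thus $\Ec$ is a $G$-equivariant quotient of $f^*N$. In particular its $C$-coinvariants vanish on each affine open subscheme of $S'$, so that $V=\Vv(\Ec)$ satisfies $V^C=0$.

The morphism $f^*u$ factors through $\Oc_{S'}^n$, and therefore vanishes on $\mathcal K$. It induces an equivariant surjection $\Ec\to f^*M$, and thus an equivariant morphism $\sigma\colon X\times_SS'\to V$. The ideal of $\Ze(\sigma)$ is generated by the image of $M$, hence is the ideal of $X^C\times_SS'$.
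\end{proof}

\begin{corollary}
\label{cor:Dedekind}
Assume that $R$ is a field or a Dedekind domain, and that $C$ satisfies \cc. Then $(G,C)$ has the concentration property if and only if $C$ satisfies \ca.
\end{corollary}

\begin{corollary}
\label{cor:field}
Assume that $R$ is a field, and let $X$ be a quasi-affine noetherian $S$-scheme with a $G$-action. Among the subschemes $\Ze(\sigma)$, where $\sigma\colon X\to V$ is $G$-equivariant and $V\in\Vc_C$, there is a smallest one, and it equals $X^{C^\dagger}$.
\end{corollary}
\begin{proof}
We have $\Vc_C=\Vc_{C^\dagger}$ by \rref{p:dagger}, so each $\Ze(\sigma)$ contains $X^{C^\dagger}$. By \rref{lemm:dagger} and \rref{th:modification}, equality holds for some $\sigma$.
\end{proof}

\section{Necessity of the hypotheses}

\begin{para}
\label{p:pure}
We will use a theorem of Raynaud--Gruson \cite[I, 3.3.5]{RG}: the coordinate ring of a flat affine $S$-scheme $Y$ of finite type is a projective $R$-module if and only if $Y$ is \emph{pure} over $S$. Purity means that, for each henselization $\widetilde S$ of $S$ at a point, the closure in $Y\times_S\widetilde S$ of any associated point of any fibre meets the closed fibre. It holds for smooth group schemes with connected fibres.
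\end{para}

The next lemma is related to the notion of prudence of Hai--dos Santos \cite[\S6]{HdS}.

\begin{lemma}
\label{lemm:impure}
Assume that $G$ does not satisfy \cc. Then there exist an $R$-algebra $D$ which is a discrete valuation ring, with uniformizer $\pi$, a $G_D$-lattice $W$, and an element $e\in W\smallsetminus W^G$ whose image in $W/\pi^nW$ is invariant for every $n$.
\end{lemma}
\begin{proof}
By \rref{p:pure} there are a henselization $\widetilde S$, a point $\eta\in\widetilde S$, and an associated point of $G_\eta$ whose closure misses the closed fibre. Choose a complete discrete valuation ring $D$, with fraction field $K$, and a local morphism $\Spec D\to\widetilde S$ sending the generic point to $\eta$. Then the closure in $G_D$ of some associated point of $G_K$ misses the closed fibre. Now $G_K$ has no embedded point, and its connected components are irreducible. So some connected component of $G_K$ is closed in $G_D$.

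Let $H\subset G_D$ be the complement of all such components. It is open and closed, contains the closed fibre, and is pure over $D$ by construction. Hence $D[H]$ is a projective $D$-module. Let $e\in D[G]$ be the nonzero idempotent with vanishing locus $H$. It is divisible by all powers of $\pi$, since $\pi$ is invertible on the complement of $H$. Therefore any morphism to $G_D$ from an affine $D$-scheme with projective coordinate ring factors through $H$. Applying this to the unit section, the inversion $H\to G_D$ and the multiplication $H\times_DH\to G_D$, we see that $H$ is a subgroup.

It follows that $e$ is invariant under translation by $H$. It is not invariant under $G_D$, since it is not constant. As $H$ and $G_D$ coincide over $D/\pi^n$, we may take for $W$ any finite $G_D$-submodule of $D[G]$ containing $e$.
\end{proof}

\begin{theorem}
\label{th:necessary}
If $G$ has the concentration property, then it satisfies \ca, \cb\ and \cc.
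\end{theorem}
\begin{proof}
Condition \ca\ follows from \rref{lemm:a_necessary}.

Suppose that \cc\ fails, and let $D,W,e$ be as in \rref{lemm:impure}. View $X=\Spec\Sym_D(W^\vee)$ as an affine noetherian $S$-scheme with a $G$-action, and $e$ as a morphism $\Spec D\to X$. By the concentration property $X^G$ is a closed subscheme of $X$. Its preimage in $\Spec D$ contains $\Spec D/\pi^n$ for all $n$, hence equals $\Spec D$. So $e$ is invariant, a contradiction.

To prove \cb, we may assume that $S$ is connected and that $G$ is nontrivial. Then $G$ acts nontrivially on some finite submodule of $R[G]$. Applying \rref{prop:linear} to it, we find a nonzero $G$-lattice $F$ such that $F_G=0$. The rank of $F$ is everywhere positive, since $S$ is connected.

Let $M$ be a finite $G$-module, and $N\subset M$ the sum of the images of all morphisms from $G$-lattices to $M$. As $R$ is noetherian, $N$ is a quotient of a $G$-lattice. By \rref{prop:linear} we have $I_GM\subset N$. For the same reason $I_G(M\otimes F)$ is the image of a morphism $E\to M\otimes F$ with $E$ a $G$-lattice. The adjoint morphism $E\otimes F^\vee\to M$ lands in $N$, so that $I_G(M\otimes F)\subset N\otimes F$. Thus $G$ acts trivially on both $Q=M/N$ and $Q\otimes F$, and
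\[
Q\otimes F=(Q\otimes F)_G=Q\otimes F_G=0.
\]
We conclude that $Q=0$, that is $M=N$.
\end{proof}

\section{Reductive groups over an arbitrary base}

\begin{definition}
Assume that $C$ satisfies \cc. A $G$-lattice $E$ is \emph{good} if the $R$-module $E_C$ is projective. The pair $(G,C)$ has \emph{enough good lattices} if every finite $G$-module is a quotient of a good one. When a single group is mentioned, it is understood that $C=G$.
\end{definition}

\begin{lemma}
\label{lemm:good}
If $C$ satisfies \ca\ and \cc, and $(G,C)$ has enough good lattices, then $(G,C)$ has the concentration property.
\end{lemma}
\begin{proof}
Let $E\to M$ be a surjection with $E$ good. Then $I_CE$ is a direct summand of the $R$-module $E$, hence a $G$-lattice. It maps onto $I_CM$, and $(I_CE)_C=0$ by \rref{lemm:idempotent}. So \rref{prop:linear} applies.
\end{proof}

We call a group scheme \emph{linearly reductive} if its functor of invariants is exact. This includes the groups so named in \cite[\S1.2]{Haution}.

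\begin{proposition}
\label{prop:lin_red}
Assume that $C$ is linearly reductive. Then $C$ satisfies \ca\ and \cc, and every $G$-lattice is good. In particular, if $G$ satisfies \cb, then $(G,C)$ has the concentration property.
\end{proposition}
\begin{proof}
For $s\in S$, exactness gives $\Hom(C_s,\Ga)\simeq(k(s)[C_s]/k(s))^C=0$. If \cc\ failed, then \rref{lemm:impure} applied to $C$ would give a non-invariant element $e\in W$, lying by exactness in $\bigcap_n(W^C+\pi^nW)=W^C$. This is absurd. Finally, if $E$ is a $G$-lattice, the functor $Q\mapsto\Hom_R(E_C,Q)=(E^\vee\otimes Q)^C$ is exact, so $E_C$ is projective.
\end{proof}

To obtain good lattices for reductive groups, we construct them over $\Zz$ and then twist. The passage through a semidirect product is borrowed from the construction of faithful representations in \cite[proof of Theorem~4.1]{Gille}.

\begin{lemma}
\label{lemm:twist}
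Let $H_0$ be a group scheme over $\Zz$ satisfying \ca\ and \cc, and $A$ a group scheme over $\Zz$ acting on $H_0$ by group automorphisms. Let $H$ be the twist of $(H_0)_S$ by an $A$-torsor $\Spec B\to S$. Then $H$ satisfies \cc\ and has enough good lattices.
\end{lemma}
\begin{proof}
We have $H_B=(H_0)_B$, so \cc\ follows from the faithfully flat descent of projectivity \cite[Tag~05A9]{stacks}. Let $\Gamma=H_0\rtimes A$, acting on $B$ through $A$. By descent, the functor $M\mapsto M\otimes_RB$ identifies $H$-modules with $B$-modules carrying a compatible action of $\Gamma$.

Let $M$ be a finite $H$-module. Choose a $\Gamma$-submodule of $M\otimes_RB$ which is finite over $\Zz$ and generates $M\otimes_RB$ over $B$. By \rref{lemm:Serre} it is a quotient of a $\Gamma$-lattice $N$, and the $A$-module $N_{H_0}$ is a quotient of an $A$-lattice $L$. The fibre product $E_0=N\times_{N_{H_0}}L$ is a $\Gamma$-lattice mapping onto $N$, and fits into an exact sequence
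\[
0\to I_{H_0}N\to E_0\to L\to0.
\]
Since $(I_{H_0}N)_{H_0}=0$ by \rref{lemm:idempotent}, we have $(E_0)_{H_0}=L$. The surjection $E_0\otimes_\Zz B\to M\otimes_RB$ descends to a surjection $E\to M$, where $E$ is an $H$-lattice. As $E_H\otimes_RB=L\otimes_\Zz B$ is projective over $B$, the lattice $E$ is good.
\end{proof}

\begin{lemma}
\label{lemm:finite}
Let $R'$ be a finite faithfully flat $R$-algebra, and $H\subset G_{R'}$ a subgroup such that the fppf quotient $G_{R'}/H$ is finite locally free over $R'$. If $H$ satisfies \cc\ and has enough good lattices, then the same holds for $G$.
\end{lemma}
\begin{proof}
The morphism $G_{R'}\to G_{R'}/H$ is an $H$-torsor. By descent of projectivity, $R'[G]$ is projective over the coordinate ring of $G_{R'}/H$, hence over $R'$. By descent again, $R[G]$ is projective over $R$.

The morphism of classifying stacks $p\colon BH\to BG$ is finite, locally free and surjective. For an $H$-lattice $E$, consider the $G$-lattice $p_\sharp E=(p_*(E^\vee))^\vee$. The projection formula gives, naturally in the $G$-module $M$,
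\[
\Hom_G(p_\sharp E,M)=(p_*(E^\vee)\otimes M)^G=(E^\vee\otimes p^*M)^H=\Hom_H(E,p^*M).
\]
When the action on $M$ is trivial, this reads
\[
\Hom_R((p_\sharp E)_G,M)=\Hom_{R'}(E_H,M\otimes_RR').
\]
If $E$ is good, this functor of $M$ is exact, so $p_\sharp E$ is good.

Let now $M$ be a finite $G$-module, and $E\to p^*M$ a surjection with $E$ good. Let $Q$ be the cokernel of the adjoint morphism $p_\sharp E\to M$. The composite $E\to p^*M\to p^*Q$ is both surjective and zero. Hence $p^*Q=0$, and $Q=0$.
\end{proof}

\begin{para}
\label{p:Gille}
Reductive group schemes are understood to be smooth with connected fibres. They satisfy \cc\ by \rref{p:pure}, and \ca\ because their geometric fibres are generated by tori. A torus is \emph{isotrivial} if it is split by a finite \'etale cover of the base. For a reductive group scheme $H$ over a connected $S$, the following conditions are equivalent by results of Thomason \cite{Thomason} and Gille \cite[Theorems~4.1 and~6.2]{Gille}:
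\begin{enumerate}[(i)]
\item $H$ satisfies \cb;
\item the radical of $H$ is isotrivial;
\item over some finite \'etale cover of $S$, the group $H$ is the twist of a split reductive $\Zz$-group $H_0$ by a torsor under the adjoint group of $H_0$.
\end{enumerate}
They hold when $H$ is semisimple, or when $S$ is normal \cite[X, 5.16]{SGA3}.
\end{para}

\begin{theorem}
\label{th:reductive}
Let $H\subset G$ be a subgroup, either reductive or linearly reductive, such that $G/H$ is finite locally free over $S$. Then $G$ has the concentration property if and only if it satisfies \ca\ and \cb. When $H$ is reductive, $G$ satisfies \cb\ if and only if the radical of $H$ is isotrivial.
\end{theorem}
\begin{proof}
We may assume that $S$ is connected. The conditions are necessary by \rref{th:necessary}. Observe that \cb\ passes from $G$ to $H$: as $p\colon BH\to BG$ is finite, a finite $H$-module $M$ is a quotient of $p^*p_*M$, and $p_*M$ is a finite $G$-module.

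Assume that $H$ is linearly reductive and that $G$ satisfies \cb. Then $H$ satisfies \cc\ and has enough good lattices by \rref{prop:lin_red}. The same is true of $G$ by \rref{lemm:finite}.

Assume that $H$ is reductive. If $G$ satisfies \cb, then the radical of $H$ is isotrivial by \rref{p:Gille}. If the radical is isotrivial, then by \rref{p:Gille} and \rref{lemm:twist} there is a finite \'etale cover $\Spec R'\to S$ such that $H_{R'}$ has enough good lattices. By \rref{lemm:finite}, the group $G$ then satisfies \cc\ and has enough good lattices, and in particular satisfies \cb.

In both cases, if $G$ also satisfies \ca, we conclude using \rref{lemm:good}.
\end{proof}

\begin{corollary}
\label{cor:reductive}
A reductive group scheme has the concentration property if and only if its radical is isotrivial. A finite group scheme has the concentration property if and only if it satisfies \ca. For a constant finite group, this means that the order of its abelianization is invertible in $R$.
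\end{corollary}
\begin{proof}
Take $H=G$, resp.\ $H=1$, in \rref{th:reductive}.
\end{proof}

\section{A counterexample over a reducible base}

The example is obtained by gluing two families of groups which have the same special fibre, and whose general fibres are $\PGL_2$ and $\PGL_2\times\mu_2$ respectively. Most of the work consists in checking the resolution property.

\begin{para}
Let $k=\Qq$ and $H=\PGL_2$. Let $T\subset H$ be the diagonal torus, $\alpha$ a root, $N$ the normalizer of $T$, and $\delta\colon N\to\mu_2$ the character with kernel $T$. Set
\[
H_1=H,\qquad H_2=H\times\mu_2.
\]
We embed $N$ into $H_1$ by the inclusion, and into $H_2$ by $n\mapsto(n,\delta(n))$. We write $\sgn$ for the character of $H_2$ given by the second projection.
\end{para}

\begin{para}
\label{p:deformation}
For $i=1,2$, let $J_i\subset k[H_i]$ be the ideal of $N$, and set
\[
B_i=\bigoplus_{n\in\Zz}J_i^nt^{-n}\subset k[H_i][t^{\pm1}],
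\]
where $J_i^n=k[H_i]$ for $n\leq0$. Since $J_i$ is a Hopf ideal, $B_i$ is a flat Hopf algebra of finite type over $k[t]$. The group scheme $G_i=\Spec B_i$ is the deformation to the normal cone of $N\subset H_i$ (see e.g.\ \cite[\S2.2]{BHS}). It comes with homomorphisms
\[
N\times\mathbb A^1\to G_i\to H_i\times\mathbb A^1,
\]
the second of which is an isomorphism away from $t=0$. Its fibre at $t=0$ is the semidirect product of $N$ with the vector group $\operatorname{Lie}(H_i)/\operatorname{Lie}(N)$.

The projection $H_2\to H_1$ is \'etale and compatible with the embeddings of $N$. So it induces an inclusion of Hopf algebras $B_1\subset B_2$ which is bijective modulo $t$. We write $G_0=\Spec B_0$ for the common fibre at $t=0$. The homomorphisms $G_0\to H_i$ factor through the same projection $G_0\to N$. The group $G_0$ is smooth of dimension three. It satisfies \ca, because $N$ does and the weights of $T$ on the vector group are $\pm\alpha$.
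\end{para}

\begin{lemma}
\label{lemm:free}
For $i=1,2$, there is an isomorphism of $k[t]$-modules $B_i\simeq B_0\otimes_kk[t]$ which is the identity modulo $t$.
\end{lemma}
\begin{proof}
As $N$ meets each connected component of the smooth scheme $H_i$, we have $\bigcap_nJ_i^n=0$. So the $J_i$-adic filtration is finite on each finite-dimensional subspace of $k[H_i]$. Exhaust $k[H_i]$ by an increasing sequence of such subspaces, and extend bases adapted to the filtration from each one to the next. This gives a basis $(f_j)$ of $k[H_i]$ and integers $n_j\geq0$ such that each $J_i^n$ is spanned by the $f_j$ with $n_j\geq n$. The elements $f_jt^{-n_j}$ then form a basis of the $k[t]$-module $B_i$, whence the lemma.
\end{proof}

\begin{para}
\label{p:G}
Let $R_0=k[t]\times_kk[t]=k[t_1,t_2]/(t_1t_2)$, where $t_1=(t,0)$ and $t_2=(0,t)$. Consider the $R_0$-algebra
\[
B=B_1\times_{B_0}B_2.
\]
By \rref{lemm:free} we have $B\simeq B_0\otimes_kR_0$ as an $R_0$-module. In particular $B$ is free, $B/t_2B=B_1$ and $B/t_1B=B_2$. Moreover each tensor power of $B$ is the fibre product of the corresponding tensor powers of $B_1$ and $B_2$, so that $B$ is a Hopf algebra over $R_0$. It is of finite type: if a finitely generated subalgebra $A\subset B$ maps onto $B_1$ and onto $B_2$, then $B=A+t_2B=A+t_2(A+t_1B)=A$.

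For the rest of the paper we let $G=\Spec B$. This is a smooth group scheme of relative dimension three over $R_0$, which satisfies \ca\ and \cc. Over $R_0[t_i^{-1}]=k[t_i^{\pm1}]$ it is the constant family with fibre $H_i$. The homomorphisms of \rref{p:deformation} glue to a homomorphism $T_{R_0}\to G$.
\end{para}

\begin{para}
\label{p:P}
Let $W$ be a finite-dimensional $H$-module, and let $H$ act on $\Mat_2(k)$ by conjugation. Consider the $H_1$-module $W_1=W\otimes\Mat_2(k)$ and the $H_2$-module $W_2=W\otimes\Mat_2(k)\otimes\sgn$. The matrix $h=\operatorname{diag}(1,-1)$ satisfies $nhn^{-1}=\delta(n)h$ for $n\in N$. So $w\otimes m\mapsto w\otimes hm$ is an isomorphism of $N$-modules $W_1\simeq W_2$, and thus of $G_0$-modules. Gluing the $G_i$-lattices $W_i\otimes k[t]$ along it, we obtain a $G$-lattice $P(W)$.

Since the scalars are a direct summand of the $H$-module $\Mat_2(k)$, the localization $P(W)[t_2^{-1}]$ has $W\otimes\sgn\otimes k[t_2^{\pm1}]$ as an equivariant direct summand.
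\end{para}

\begin{lemma}
\label{lemm:even}
Let $M$ be a finite $G$-module such that $\mu_2\subset H_2$ acts trivially on $M[t_2^{-1}]$. Then $M$ is a quotient of a $G$-lattice.
\end{lemma}
\begin{proof}
Let $G'$ be the base change of $G_1$ along the map $k[t]\to R_0$ sending $t$ to $t_1+t_2$. It satisfies \cb, because $G_1$ does by \rref{lemm:Serre}. Its coordinate ring is the Hopf subalgebra $B'=B_1\times_{B_0}B_1$ of $B$. Since $B_1\subset B_2$ is bijective modulo $t$ and $B_2$ is torsion-free, $t_2$ acts bijectively on $B/B'=B_2/B_1$. Thus
\[
B/B'=(k[H_2]/k[H_1])\otimes_kk[t_2^{\pm1}].
\]
This is a flat $R_0$-module, so we have an exact sequence
\[
0\to M\otimes B'\to M\otimes B\to M[t_2^{-1}]\otimes_k(k[H_2]/k[H_1])\to0.
\]
The hypothesis says that the coaction of $M$ takes values in $M\otimes B'$. By flatness $M\otimes B'\otimes B'$ injects into $M\otimes B\otimes B$, so this makes $M$ a $G'$-module. It is therefore a quotient of a $G'$-lattice, which we view as a $G$-lattice through $G\to G'$.
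\end{proof}

\begin{proposition}
\label{prop:resolution}
The group scheme $G$ satisfies \cb.
\end{proposition}
\begin{proof}
Let $M$ be a finite $G$-module. By \rref{lemm:Serre} we may assume that $M\subset B^n$. Then $t_2$ acts injectively on $t_2M$, and $M[t_2^{-1}]$ is an $H_2$-lattice over the principal ideal domain $k[t_2^{\pm1}]$. Let $L$ be its direct summand on which $\mu_2$ acts by $\sgn$. Decomposing $L$ into isotypic components, we have $L\simeq W\otimes\sgn\otimes k[t_2^{\pm1}]$ for some $H$-module $W$. So $L$ is also a direct summand of $P[t_2^{-1}]$, where $P=P(W)$. Clearing denominators, we find morphisms of $G$-modules
\[
M\xrightarrow{b}P\xrightarrow{a}M
\]
and an integer $r\geq 0$ such that $ab$ induces multiplication by $t_2^r$ on $L$.

Let $M^-=t_2M\cap L$, the intersection being taken in $M[t_2^{-1}]$. As $ab$ preserves $t_2M$, we have $ab(m)=t_2^rm$ in $M$ for $m\in M^-$. Set $Q=t_2^rM^-$, and define a morphism of $G$-modules $j\colon Q\to P$ by $j(t_2^rm)=b(m)$. Then $aj$ is the inclusion $Q\subset M$.

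Since $Q[t_2^{-1}]=L$, there is by \rref{lemm:even} a surjection $E\to M/Q$ with $E$ a $G$-lattice. The module $M'=M\times_{M/Q}E$ is an extension of $E$ by $Q$. Pushing it out along $j$ yields an exact sequence of $G$-modules
\[
0\to P\to E'\to E\to0,
\]
so that $E'$ is a $G$-lattice. The morphism $a$ and the projection $M'\to M$ agree on $Q$, hence induce a morphism $E'\to M$. It is surjective because $M'\to M$ is.
\end{proof}

\begin{theorem}
\label{th:counterexample}
Let $S=\Spec R$ be a connected noetherian $\Qq$-scheme with at least two irreducible components. There exist a smooth group scheme $G_S$ over $S$ of relative dimension three satisfying \ca, \cb\ and \cc, an equivariant vector bundle $X\to S$ of rank four, and a non-fixed point $x\in X$, such that every equivariant morphism $X\to V$ with $V\in\Vc_{G_S}$ vanishes at $x$.
\end{theorem}
\begin{proof}
Let $\mathfrak p$ be a minimal prime of $R$, and $\mathfrak a$ the intersection of the other minimal primes. Taking suitable powers of an element of $\mathfrak a\smallsetminus\mathfrak p$ and of an element of $\mathfrak p\smallsetminus\mathfrak a$, we find non-nilpotent elements $t_1,t_2\in R$ with $t_1t_2=0$. They make $R$ an $R_0$-algebra. Let $G_S$ be the base change of $G$. It satisfies \ca, \cb\ and \cc\ by \rref{p:G} and \rref{prop:resolution}. For $i=1,2$, choose a point $s_i\in S$ at which $t_i$ does not vanish. The fibre of $G_S$ at $s_i$ is then $(H_i)_{k(s_i)}$.

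Let $V\to S$ be any $G_S$-equivariant vector bundle. Its weight spaces $V(0)$ and $V(\alpha)$ for the action of $T$ are vector bundles, and have constant rank since $S$ is connected. In characteristic zero the representations of $H$ are semisimple, and the irreducible ones have the weights $-m\alpha,\dots,m\alpha$ for some $m\geq0$, each with multiplicity one. This gives the classical Cayley--Sylvester formula for the invariants, at both points:
\[
\dim(V_{s_1})^H=\operatorname{rank}V(0)-\operatorname{rank}V(\alpha)=\dim(V_{s_2})^H.
\]
If $V\in\Vc_{G_S}$, the left-hand side vanishes because $H_1=H$. So $V_{s_2}$ has no nonzero vector invariant under the proper subgroup $H\subset H_2$.

Let $X$ be the vector bundle whose module of sections is $P(k)\otimes_{R_0}R$, in the notation of \rref{p:P}. Its fibre at $s_2$ is $\Mat_2(k(s_2))\otimes\sgn$, and we let $x$ be the identity matrix. This point is fixed by $H$, but not by $H_2$. Any equivariant morphism $X\to V$ with $V\in\Vc_{G_S}$ sends it into $(V_{s_2})^H=0$.
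\end{proof}

\end{document}
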